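\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\KG}{\mathbb{K}G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\ot}{\otimes}
\newcommand{\Hqk}{\mathcal{H}_{\mathbf{q},\kappa}}
\newcommand{\cyc}{\sum_{\circlearrowleft}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Color commutators and orbifold algebras]
{Color commutators and\\ quantum Drinfeld orbifold algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Fryer, Kanstrup,
Kirkman, Shepler, and Witherspoon that matches universal enveloping algebras
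of Yetter-Drinfeld color Lie rings with quantum Drinfeld orbifold algebras.
Both directions rest on the fact that group elements are central for the
color commutator. The proof does not invoke the Diamond Lemma, a PBW criterion,
or an earlier PBW theorem. We also determine the one degenerate case, with zero
bracket, that must be excluded from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

We study color Lie rings $L=V\ot\KG$, where $G$ is a finite abelian group
acting diagonally on $V=\K^n$. Fryer, Kanstrup, Kirkman, Shepler, and
Witherspoon~\cite{FKKSW} identified the universal enveloping algebras of a class
of such rings with certain quantum Drinfeld orbifold algebras in the sense of
Shroff~\cite{Shroff}. The latter are the quotients $\Hqk$ of $T(V)\rtimes G$ by
relations $v_iv_j-q_{ij}v_jv_i=\kappa(v_i,v_j)$ in which the monomials
$v_1^{m_1}\cdots v_n^{m_n}g$ form a basis. The case $G=1$ is due to Shroff and
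Witherspoon~\cite{ShroffWitherspoon}. Here we give a short proof of the
general case, \cite[Theorem~7.4]{FKKSW}.

Both directions of the original proof pass through a general PBW criterion
\cite[Theorem~3.4]{FKKSW}, obtained from the Diamond Lemma by expanding overlaps
in the structure constants of $\kappa$. The conditions in this criterion are
specialized, and are then translated to and from the color Lie axioms one at a
time, with ungraded color Lie rings as an intermediate step.

We avoid the criterion altogether. In the algebras concerned, group elements
behave like scalars for the color commutator $xy-\epsilon(|x|,|y|)\,yx$, as we
explain in Section~\ref{sec:color}. This has two consequences.
\begin{itemize}
\item
Starting from $\Hqk$, we find $L$ as a subspace of $\Hqk$ closed under the
color commutator. All the color Lie axioms are then inherited
(Section~\ref{sec:inside}).
\item
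Starting from $L$, we may treat $\KG$ as a ring of coefficients. The Jacobi
identities of $L$ and of the color commutator together give one identity among
the defining relations of $\U(L)$, and a single induction on words
yields the PBW basis (Section~\ref{sec:PBW}).
\end{itemize}
We arrive at the following statement, which is Theorem~\ref{thm:main} below.

\medskip

\noindent
{\bf Theorem.}
{\em
Let $G$ be a finite abelian group with a diagonal action on $V=\K^n$.
\begin{itemize}
\item[(i)]
Let $L=V\ot\KG$ be a Yetter-Drinfeld color Lie ring with purely positive part.
If $\epsilon(|g|,|h|)=1$ for all $g,h\in G$, as is automatic when the bracket is
nonzero, then $\U(L)$ is a quantum Drinfeld orbifold algebra.
Otherwise $\U(L)$ has dimension $(n+1)\dim\KG$.
\item[(ii)]
Every quantum Drinfeld orbifold algebra $\Hqk$ with
$\kappa:V\times V\to V\ot\KG$ that satisfies the strong vanishing condition is
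$\U(L)$ for a Yetter-Drinfeld color Lie ring $L$ with purely positive part.
\end{itemize}
}

\medskip

The condition $\epsilon(|g|,|h|)=1$ holds for the bicharacters constructed
in~\cite{FKKSW}, but it is not among the stated hypotheses of
\cite[Theorem~7.4(i)]{FKKSW}. It cannot be omitted
(Example~\ref{ex:degenerate}). Since a quantum Drinfeld orbifold algebra on
$V\neq0$ is infinite dimensional, part~(i) proves the original assertion in
every case in which it is true.

For trivial $G$ and $\epsilon$, part~(i) is the classical PBW theorem for
finite dimensional Lie algebras, and the induction in Section~\ref{sec:PBW}
is a compressed form of classical arguments. The quotient $T/N$ used there is
the module of ordered monomials from the textbook proof
\cite[\S17.4]{Humphreys}, and Lemma~\ref{lem:jacobi} is a color version of
Bergman's overlap calculation \cite[\S3]{Bergman}. The PBW theorem for color Lie
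algebras over a field is due to Scheunert~\cite{Scheunert}, and Chi and
Tang~\cite{ChiTang} recently gave one for Lie-Rinehart color algebras, where
the base is a color-commutative algebra. We use none of these results.
In Section~\ref{sec:inside} we borrow from
\cite[proof of Theorem~3.9]{ShroffWitherspoon} the device of dividing the grading
group by the radical of the bicharacter.

The field $\K$ may have any characteristic other than~$2$
(in~\cite{FKKSW} it has characteristic~$0$), and $\ot$ means $\ot_\K$.
The group $G$ is always finite and abelian. We take $n\geq1$, since for $n=0$
both $\U(L)$ and $\Hqk$ equal $\KG$.

\section{Color Lie rings and color commutators}\label{sec:color}

In this section, we recall the definitions from \cite[Section~2]{FKKSW} and
record the properties of the color commutator that we need.

\subsection*{Gradings}
Let $V$ be a $\KG$-module of dimension $n$, with action written ${}^gv$.
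Let $T=T(V)\rtimes G$ be the space $T(V)\ot\KG$ with multiplication determined
by $gv={}^gv\,g$. We regard $L=V\ot\KG$ as a $\KG$-subbimodule of $T$ and write
$vg$ for $v\ot g$.

Let $A$ be an abelian group and $\epsilon:A\times A\to\K^*$ an
{\em antisymmetric bicharacter}: $\epsilon$ is multiplicative in each argument
and $\epsilon(a,b)\epsilon(b,a)=1$. For homogeneous elements $x,y$ of degrees
$|x|,|y|\in A$, we abbreviate $\epsilon(|x|,|y|)$ to $\epsilon(x,y)$.

By a {\em Yetter-Drinfeld grading} we mean a homomorphism $G\to A$,
$g\mapsto|g|$, together with an $A$-grading of $V$ such that
${}^gv=\epsilon(g,v)\,v$ for all $g\in G$ and homogeneous $v\in V$.
It makes $T$ an $A$-graded algebra and $L$ a graded subbimodule.
Given such a grading, we fix a homogeneous basis $v_1,\dots,v_n$ of $V$ and put
\[
q_{ij}=\epsilon(v_i,v_j),\qquad \chi_i(g)=\epsilon(g,v_i).
\]
Thus ${}^gv_i=\chi_i(g)v_i$, and
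\begin{equation}\label{eq:eps}
\epsilon(v_ig,v_jh)=q_{ij}\,\chi_i(h)^{-1}\chi_j(g)\,\epsilon(g,h).
\end{equation}
We call $\epsilon$ {\em trivial on $G$} if $\epsilon(g,h)=1$ for all $g,h\in G$.

\subsection*{Color Lie rings and their enveloping algebras}
The symbol $\cyc$ denotes a sum over the three cyclic permutations of $x,y,z$.

\begin{definition}\label{def:color}
A {\em Yetter-Drinfeld color Lie ring} is the bimodule $L=V\ot\KG$ with a
Yetter-Drinfeld grading and a $\K$-bilinear bracket $L\times L\to L$ such that,
for $g\in G$ and homogeneous $x,y,z\in L$,
\begin{itemize}
\item[(a)] $[gx,y]=g[x,y]$, \ $[x,yg]=[x,y]g$, \ and \ $[xg,y]=[x,gy]$;
\item[(b)] $[x,y]\in L_{|x||y|}$;
\item[(c)] $[x,y]=-\epsilon(x,y)\,[y,x]$;
\item[(d)] $\cyc\epsilon(z,x)\,[x,[y,z]]=0$.
\end{itemize}
It has {\em purely positive part} if $\epsilon(v,v)=1$ for all homogeneous
$v\in V$, or equivalently, if $q_{ii}=1$ for all $i$.
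\end{definition}

By (a), the bracket is determined by its values on $V$:
\begin{equation}\label{eq:bracket}
[v_ig,v_jh]=[v_i,gv_jh]=\chi_j(g)\,[v_i,v_j]\,gh .
\end{equation}
The $m$-th tensor power of $L$ over $\KG$ is $V^{\ot m}\ot\KG$, so the tensor
algebra of $L$ over $\KG$ is $T$. The {\em universal enveloping algebra} of $L$ is
therefore $\U(L)=T/J$, where $J$ is the ideal generated by the elements
\[
\rho(x,y)=xy-\epsilon(x,y)\,yx-[x,y]\qquad(x,y\in L\text{ homogeneous}).
\]

\subsection*{Color commutators}
The {\em color commutator} of an $A$-graded associative algebra is the bilinear
operation given on homogeneous elements by
\[
\{x,y\}=xy-\epsilon(x,y)\,yx .
\]
It is well known to satisfy (b), (c), and (d); see~\cite{Scheunert}.
The first two are clear. For (d), expand $\epsilon(z,x)\{x,\{y,z\}\}$ as
\[
\big(\epsilon(z,x)\,xyz-\epsilon(x,y)\,yzx\big)
+\big(\epsilon(x,y)\epsilon(y,z)\,zyx-\epsilon(y,z)\epsilon(z,x)\,xzy\big).
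\]
In each parenthesis the second term is a cyclic shift of the first, so the
cyclic sum vanishes. The next lemma supplies (a).

\begin{lemma}\label{lem:central}
For any Yetter-Drinfeld grading, we have in $T$
\begin{equation}\label{eq:commutator}
\{v_ig,v_jh\}=\chi_j(g)\,\big(v_iv_j-\epsilon(g,h)\,q_{ij}\,v_jv_i\big)\,gh .
\end{equation}
If $\epsilon$ is trivial on $G$, then $gx=\epsilon(g,x)\,xg$ for all $g\in G$ and
homogeneous $x\in T$, and the color commutator of $T$ satisfies {\rm (a)}.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:commutator} follows from~\eqref{eq:eps} on moving $g$ and $h$
to the right. If $\epsilon$ is trivial on $G$, then the rule
$gx=\epsilon(g,x)\,xg$ holds for the generators $x=v_i$ and $x\in G$, hence for all
homogeneous $x$. It gives
\begin{gather*}
\epsilon(gx,y)\,ygx=\epsilon(x,y)\,gyx,\qquad
\epsilon(x,yg)\,ygx=\epsilon(x,y)\,yxg,\\
\epsilon(xg,y)\,yxg=\epsilon(x,gy)\,gyx .
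\end{gather*}
Subtracting these equations from $gxy$, $xyg$, and $xgy$, respectively, gives (a).
\end{proof}

\section{Color Lie rings inside quantum Drinfeld orbifold algebras}
\label{sec:inside}

In this section, we compare the presentations of $\U(L)$ and $\Hqk$ and prove
part~(ii) of the theorem.

\subsection*{The algebras $\Hqk$}
Let $G$ act on a basis $v_1,\dots,v_n$ of $V$ by ${}^gv_i=\chi_i(g)v_i$.
Let $\mathbf q=\{q_{ij}\}$ be scalars with $q_{ii}=1=q_{ij}q_{ji}$, and let
$\kappa:V\times V\to V\ot\KG$ be a bilinear map with
$\kappa(v_i,v_j)=-q_{ij}\,\kappa(v_j,v_i)$. Set
\[
\Hqk=T/\big(v_iv_j-q_{ij}v_jv_i-\kappa(v_i,v_j):1\leq i,j\leq n\big).
\]

\begin{definition}
The algebra $\Hqk$ is a {\em quantum Drinfeld orbifold algebra} if the elements
$v_1^{m_1}\cdots v_n^{m_n}g$ with $m_i\geq0$ and $g\in G$ form a $\K$-basis of it.
It satisfies the {\em strong vanishing condition} \cite[Definition~5.1]{FKKSW} if
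\begin{equation}\label{eq:strong}
q_{rk}\,\chi_k(g)=q_{ik}\,q_{jk}\qquad\text{for all }1\leq k\leq n
\end{equation}
whenever $v_rg$ occurs in $\kappa(v_i,v_j)$ with nonzero coefficient.
\end{definition}

\begin{lemma}\label{lem:presentation}
Let $L$ be a Yetter-Drinfeld color Lie ring with purely positive part and with
$\epsilon$ trivial on $G$. Put $q_{ij}=\epsilon(v_i,v_j)$,
$\kappa(v_i,v_j)=[v_i,v_j]$, and
\[
\rho_{ij}=\rho(v_i,v_j)=v_iv_j-q_{ij}v_jv_i-\kappa(v_i,v_j).
\]
Then $\rho(x,y)$ lies in $P=\sum_{s>t}\rho_{st}\,\KG$ for all homogeneous
$x,y\in L$, and $\U(L)=\Hqk$.
\end{lemma}

\begin{proof}
Positivity and antisymmetry show that $\mathbf q$ and $\kappa$ are parameters of
the required kind, and that $\rho_{ij}=-q_{ij}\rho_{ji}$. In particular
$\rho_{ii}=0$. By~\eqref{eq:bracket} and~\eqref{eq:commutator},
\[
\rho(v_ig,v_jh)=\chi_j(g)\,\rho_{ij}\,gh\in P .
\]
By bilinearity every $\rho(x,y)$ lies in $P$, so the $\rho_{ij}$ generate $J$.
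\end{proof}

\subsection*{Restricting the color commutator}
The strong vanishing condition serves to make the relations of $\Hqk$
homogeneous, so that $\Hqk$ has a color commutator.

\begin{thm}\label{thm:inside}
Let $\Hqk$ be a quantum Drinfeld orbifold algebra satisfying the strong vanishing
condition. Then $\Hqk$ has a grading for which its color commutator makes
$L=V\ot\KG$ a Yetter-Drinfeld color Lie ring with purely positive part,
and $\U(L)=\Hqk$.
\end{thm}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. Define an antisymmetric
bicharacter on $\Z^n\times G$ by
\[
\epsilon(e_i,e_j)=q_{ij},\qquad\epsilon(g,e_i)=\chi_i(g),\qquad\epsilon(g,h)=1
\qquad(g,h\in G).
\]
It descends to the quotient $A$ of $\Z^n\times G$ by the radical
$\{a:\epsilon(a,b)=1\text{ for all }b\}$. Let $|v_i|$ and $|g|$ be the classes of
$e_i$ and $g$ in $A$. This is a Yetter-Drinfeld grading with $\epsilon$ trivial on
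$G$, and an element of $A$ is determined by its pairings with all $|v_k|$ and $|h|$.

Suppose $v_rg$ occurs in $\kappa(v_i,v_j)$. Condition~\eqref{eq:strong} says that
$\epsilon(v_rg,v_k)=\epsilon(v_iv_j,v_k)$ for all $k$. In $\Hqk$, conjugation by
$h\in G$ multiplies $\kappa(v_i,v_j)=v_iv_j-q_{ij}v_jv_i$ by $\chi_i(h)\chi_j(h)$,
and it multiplies each basis element $v_sg'$ by $\chi_s(h)$. Comparing
coefficients of $v_rg$ gives $\chi_r(h)=\chi_i(h)\chi_j(h)$, that is,
$\epsilon(h,v_rg)=\epsilon(h,v_iv_j)$. Hence $|v_rg|=|v_iv_j|$.

So $\Hqk$ is a graded quotient of $T$, and its color commutator satisfies
(a)--(d) of Definition~\ref{def:color} because that of $T$ does. The elements
$v_ig$ belong to the PBW basis, so $L$ embeds in $\Hqk$ as a graded subbimodule.
By~\eqref{eq:commutator}, we have in $\Hqk$
\[
\{v_ig,v_jh\}=\chi_j(g)\,\kappa(v_i,v_j)\,gh\in L .
\]
Thus $L$ is closed under the color commutator and inherits (a)--(d). It has
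purely positive part since $q_{ii}=1$. Its bracket restricts to $\kappa$ on $V$, so
$\U(L)=\Hqk$ by Lemma~\ref{lem:presentation}.
\end{proof}

\section{PBW bases for color universal enveloping algebras}\label{sec:PBW}

In this section, we prove the converse of Theorem~\ref{thm:inside} and then
settle the case in which $\epsilon$ is not trivial on $G$.

\subsection*{An identity among the relations}
The following lemma is our only use of the Jacobi identity of $L$.

\begin{lemma}\label{lem:jacobi}
In the setting of Lemma~\ref{lem:presentation}, for all $i,j,k$,
\begin{equation}\label{eq:jacobi}
q_{ik}\,\rho_{kj}\,v_i+q_{kj}\,\rho_{ji}\,v_k-q_{ji}q_{ik}\,\rho_{ki}\,v_j\ \in\ TP .
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y,z\in L$ be homogeneous. The element $\rho(y,z)=\{y,z\}-[y,z]$ of $T$ is
homogeneous of degree $|y||z|$, and
\[
\{x,\rho(y,z)\}+\rho(x,[y,z])=\{x,\{y,z\}\}-[x,[y,z]] .
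\]
Multiply by $\epsilon(z,x)$ and sum cyclically. The right side vanishes by the
Jacobi identities of $T$ and of $L$, which leaves
\[
\cyc\epsilon(x,y)\,\rho(y,z)\,x
=\cyc\epsilon(z,x)\,\big(x\,\rho(y,z)+\rho(x,[y,z])\big)\ \in\ TP .
\]
Now take $(x,y,z)=(v_i,v_k,v_j)$ and use $\rho_{ik}=-q_{ik}\rho_{ki}$.
\end{proof}

\subsection*{The PBW basis}
We write down a left ideal whose quotient visibly has the desired basis, and then
show that this left ideal is $J$.

\begin{thm}\label{thm:PBW}
Let $L$ be a Yetter-Drinfeld color Lie ring with purely positive part and with
$\epsilon$ trivial on $G$. Then $\U(L)=\Hqk$ is a quantum Drinfeld orbifold
algebra, for $\mathbf q$ and $\kappa$ as in Lemma~\ref{lem:presentation}.
\end{thm}

\begin{proof}
The words in $v_1,\dots,v_n$, including the empty word, form a basis of $T$ as a
right $\KG$-module. Order them by length, and lexicographically within each
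length, with $v_1<\dots<v_n$. Each word has finitely many predecessors. Call a
word {\em sorted} if its indices weakly increase. We must show that the sorted
words form a right $\KG$-basis of $T/J$.

An unsorted word factors uniquely as $w=a\,v_kv_j\,b$ with $k>j$ and $v_jb$
sorted. Put $\widehat w=a\,\rho_{kj}\,b$. Moving group elements to the right shows
that
\begin{equation}\label{eq:triangular}
\widehat w\ \in\ w+\sum_{u<w}u\,\KG .
\end{equation}
Replacing each unsorted $w$ by $\widehat w$ is thus a unitriangular change of
basis. So the sorted words form a right $\KG$-basis of $T/N$, where
\[
N=\sum_{w\text{ unsorted}}\widehat w\,\KG\ \subseteq\ J .
\]
Moreover $N$ is a left ideal: $v_l\,\widehat w=\widehat{v_lw}$ by definition, and
$g\,\widehat w=\epsilon(g,\widehat w)\,\widehat w\,g$ by Lemma~\ref{lem:central},
since $\widehat w$ is homogeneous. By Lemma~\ref{lem:presentation}, $J$ is the sum
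of the spaces $T\rho_{kj}\,b\,\KG$ with $k>j$ and $b$ a word. To prove $N=J$, it
therefore suffices to show that
\[
\rho_{kj}\,b\in N\qquad\text{for all $k>j$ and all words $b$.}
\]
We use induction on the word $v_kv_jb$.

If $v_jb$ is sorted, then $\rho_{kj}\,b=\widehat{v_kv_jb}$ lies in $N$.

If $b$ is unsorted, then $b\in N+\sum_{u<b}u\,\KG$ by~\eqref{eq:triangular}.
Here $\rho_{kj}N\subseteq N$, and each $\rho_{kj}\,u$ lies in $N$ by induction.
Hence $\rho_{kj}\,b\in N$.

In the remaining case, $b=v_ic$ for a word $c$ and an index $i<j<k$.
Multiply~\eqref{eq:jacobi} on the right by $c$. By induction,
$TPc=\sum_{s>t}T\rho_{st}\,c\,\KG$ lies in $N$, because the words $v_sv_tc$ are
shorter than $v_kv_jv_ic$. So do $\rho_{ji}\,v_kc$ and $\rho_{ki}\,v_jc$, because
$v_jv_iv_kc$ and $v_kv_iv_jc$ precede $v_kv_jv_ic$. Hence the remaining term
$q_{ik}\,\rho_{kj}\,v_ic$ lies in $N$, and so does $\rho_{kj}\,b$.
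\end{proof}

\subsection*{The degenerate case}
It remains to see what happens when two group elements pair nontrivially.

\begin{prop}\label{prop:degenerate}
Let $L$ be a Yetter-Drinfeld color Lie ring for which $\epsilon$ is not trivial on
$G$. Then the bracket of $L$ is zero, and $\U(L)=T/(v_iv_j:1\leq i,j\leq n)$ has
dimension $(n+1)\dim\KG$.
\end{prop}

\begin{proof}
Choose $g,h\in G$ with $\epsilon(g,h)\neq1$. By~\eqref{eq:eps}
and~\eqref{eq:bracket}, antisymmetry for the pair $v_ig$, $v_jh$ gives
\[
[v_i,v_j]=-\epsilon(g,h)\,q_{ij}\,[v_j,v_i]=\epsilon(g,h)\,[v_i,v_j].
\]
So the bracket is zero, and $J$ is contained in the ideal generated by the
$v_iv_j$. By~\eqref{eq:commutator}, $J$ contains both $v_iv_j-q_{ij}v_jv_i$ and
$v_iv_j-\epsilon(g,h)\,q_{ij}v_jv_i$. Hence it contains every $v_jv_i$.
\end{proof}

\begin{example}\label{ex:degenerate}
Let $V=\K^2$, and let $G$ be generated by $g_1=\diag(-1,1)$ and $g_2=\diag(1,-1)$.
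Take $A=G$ with $\epsilon(g_1^ag_2^b,\,g_1^cg_2^d)=(-1)^{ad-bc}$, and set
\[
|g|=g\ \ (g\in G),\qquad |v_1|=g_2,\qquad |v_2|=g_1 .
\]
This is a Yetter-Drinfeld grading, and $\epsilon(x,x)=1$ for every homogeneous
$x\in L$. With the zero bracket, $L$ is a Yetter-Drinfeld color Lie ring with purely
positive part. Since $\epsilon(g_1,g_2)=-1$, the algebra $\U(L)$ has
dimension~$12$ and has no PBW basis.
\end{example}

Theorem~\ref{thm:PBW} and Proposition~\ref{prop:degenerate} give part~(i) of the
main theorem, and Theorem~\ref{thm:inside} gives part~(ii).

\begin{thm}\label{thm:main}
Let $G$ be a finite abelian group with a diagonal action on $V=\K^n$.
\begin{itemize}
\item[(i)]
Let $L=V\ot\KG$ be a Yetter-Drinfeld color Lie ring with purely positive part.
If $\epsilon$ is trivial on $G$, as is automatic when the bracket is nonzero, then
$\U(L)$ is a quantum Drinfeld orbifold algebra. Otherwise $\U(L)$ has dimension
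$(n+1)\dim\KG$.
\item[(ii)]
Every quantum Drinfeld orbifold algebra $\Hqk$ with
$\kappa:V\times V\to V\ot\KG$ that satisfies the strong vanishing condition is
$\U(L)$ for a Yetter-Drinfeld color Lie ring $L$ with purely positive part.
\end{itemize}
\end{thm}

\end{document}
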